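\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fS}{\mathfrak S}
\newcommand{\Fc}{F^{\rm cyc}}
\newcommand{\Fiw}{F_{\infty,w}}
\newcommand{\Ap}{A_{p^\infty}}
\newcommand{\MHS}{{\mathfrak M}_H(\Sigma)}
\newcommand{\RG}{\mathbf{R}\Gamma}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\image}{Im}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
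\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Akashi series of Selmer groups over general $p$-adic Lie extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Akashi series of the Selmer group of an abelian variety over a $p$-adic Lie extension, relative to any $\ZZ_p^e$-subextension. This extends a theorem of Zerbes. The extension need not contain the cyclotomic one, the reduction type is unrestricted, and the $\MHS$-hypothesis is not used. The formula has a new global term, the Akashi series of the module of universal norms. This term is trivial when the Selmer group is cotorsion and the extension has dimension at least $2$. We construct an example in which it equals $5$.
\end{abstract}

\maketitle

\section{Introduction}

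\subsection{Background}

Fix a prime $p$, a number field $F$, and a Galois extension $F_\infty/F$ whose group $\Sigma$ is a $p$-adic Lie group. Fix also a subextension $K$ with $\Gamma=\Gal(K/F)\cong\ZZ_p^e$, $e\ge1$, and put $H=\Gal(F_\infty/K)$. Above each place $v$ of $F$ choose compatible places $x$ of $K$ and $w$ of $F_\infty$. Write $\Sigma_v,H_v,\Gamma_v$ for the decomposition groups and $I_v\subseteq\Sigma_v$ for the inertia group. Our one standing assumption is:
\begin{itemize}
\item[(T)] $H_v$ has no element of order $p$ if $v$ splits completely in $K$, or if $v$ divides $p$ and is unramified in $K$.
\end{itemize}
It holds if $\Sigma$ has no element of order $p$. It holds for every $F_\infty$ if $p$ is odd and $K$ contains the cyclotomic $\ZZ_p$-extension $\Fc$.

We write $\ch_\Gamma$ for characteristic elements over the Iwasawa algebra $\Lambda(\Gamma)$, always modulo units. For the trivial group, $\ch$ is the order. A product of characteristic elements is \emph{defined} if all the modules in it are finitely generated and torsion, and almost all the factors are $1$.

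\begin{definition}
The \emph{Akashi series} of a compact $\Lambda(\Sigma)$-module $X$ is
\[f^\Sigma_X=\prod_{i\ge0}\ch_\Gamma\big(H_i(H,X)\big)^{(-1)^i},\]
when this product is defined.
\end{definition}

This invariant goes back to \cite{CSS}. For $e=1$ and $\Sigma$ without elements of order $p$, it is defined on the category $\MHS$ of \cite{CFKSV}.

Let $A/F$ be an abelian variety with dual $A^t$, and let $\cC(A/F_\infty)$ be the Pontryagin dual of its $p$-primary Selmer group. Zerbes \cite[Theorem 1.3]{Ze} expressed $f^\Sigma_{\cC(A/F_\infty)}$ through $\ch_\Gamma\cC(A/K)$ and local factors, under the following hypotheses:
\begin{itemize}
\item $p\ge5$, and $A$ is an elliptic curve with good ordinary or split multiplicative reduction above $p$;
\item $K=\Fc$, finitely many primes ramify in $F_\infty$, and $\Sigma$ has no element of order $p$;
\item for $v\mid p$, $\Fiw$ contains the unramified $\ZZ_p$-extension (strong admissibility);
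\item $\cC(A/F_\infty)\in\MHS$.
\end{itemize}
Still for $K=\Fc$, Lim showed that cotorsion hypotheses suffice to define the series \cite{Li1}, and he removed strong admissibility for pro-$p$ groups under the $\MHS$-hypothesis \cite[Proposition 4.11]{Li2}. Lei and Lim \cite{LL} treated signed Selmer groups over $\ZZ_p^d$-extensions. For general $K$ the closest result is Tan's specialisation formula \cite[Theorem 1]{Ta}. There $\Sigma\cong\ZZ_p^d$, and the ramified primes are good ordinary or split multiplicative. Our aim is a formula free of all these restrictions.

\subsection{Statement of the main results}

Let $\fS(A^t/L)=\varprojlim_n\Sel_{p^n}(A^t/L)$ be the compact Selmer group over a number field $L$. For $\cL/F$ algebraic, the module of universal norms is
\[\cU(\cL)=\varprojlim_{L\subseteq\cL}\fS(A^t/L).\]
The local terms are
\[W_v^i=H^i(H_v,A(\Fiw))(p),\qquad
\theta_v=\prod_{i\ge1}\ch_{\Gamma_v}\big((W_v^i)^\vee\big)^{(-1)^{i-1}}.\]
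Duals carry the contragredient action. We say that $\Theta=\prod_v\theta_v$ is defined if every $\theta_v$ is defined and almost all are $1$.

Suppose $e=1$. Let $\gamma$ generate $\Gamma$, and let $\fh$ be the Lie algebra of $H$ with the adjoint action. For a finite-dimensional $\QQ_p$-representation $N$ of $\Sigma$, with semisimplification $N^{\rm ss}$, put
\[P(N)=\det\big(t-\gamma\mid (N^{\rm ss})^H\big)\big|_{t=\gamma}\in\Lambda(\Gamma),\qquad
\cE(N)=\prod_{i\ge1}P\big({\textstyle\bigwedge^i}\fh\otimes N\big)^{(-1)^{i-1}}.\]
Let $V=V_pA$ and $V_\infty=V^{G_{F_\infty}}$. Set $\varrho=P(V_\infty)\,\cE(V_\infty^*)$ if $e=1$, and $\varrho=1$ if $e\ge2$.

\begin{thm}\label{main}
Suppose that $\cC(A/K)$ is $\Lambda(\Gamma)$-torsion and that $\Theta$ is defined. Then $f^\Sigma_{\cC(A/F_\infty)}$ is defined if and only if $f^\Sigma_{\cU(F_\infty)}$ is, and in that case
\[f^\Sigma_{\cC(A/F_\infty)}=\ch_\Gamma\cC(A/K)\times f^\Sigma_{\cU(F_\infty)}\times\varrho^{-1}\times\prod_v\theta_v .\]
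\end{thm}

The hypotheses say only that the terms of the formula make sense. We next evaluate the $\theta_v$.

If a finite place $v$ is unramified in $K$, let $[v]\in\Gamma$ be the image of an arithmetic Frobenius $\varphi_v$. For a representation $Y$ of $G_{F_v}$, let $P_v(Y)$ be the determinant of $[v]-\varphi_v$ on the inertia invariants of $Y$.

For $v\mid p$, let $D_v=\Ap/C_v$ be the largest quotient by a divisible subgroup on which inertia acts through a finite group \cite[\S4]{CG}. Put $V_v=V_pD_v$, and let $V_v^{\rm tor}$ be the subspace of vectors with finite Galois orbit. We call $A$ \emph{potentially ordinary} at $v$ if $\dim V_v=\dim A$; this includes multiplicative reduction. If $\Gamma_v\cong\ZZ_p$, let $\cE_v$ be the value of $\cE$, formed for $(\Sigma_v,H_v)$, on the dual of $V_v^{G_{\Fiw}}$.

\begin{thm}\label{local}
The factor $\theta_v$ is defined, except as stated in \textup{(d)} and \textup{(e)}, and has the following value.
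\begin{enumerate}
\item[(a)] Let $I_v$ be finite. If $\Gamma_v=1$ and $\Sigma_v$ is infinite, then $\theta_v$ is the Tamagawa number of $A$ at $v$. Otherwise $\theta_v=1$.
\item[(b)] Let $I_v$ be infinite and $v\nmid p$. Then $\theta_v=P_v(V)$ if $\Gamma_v\ne1$, and $\theta_v=\#A^t(F_v)(p)$ if $\Gamma_v=1$.
\item[(c)] Let $v\mid p$ ramify in $K$. Then $\theta_v=\cE_v$ if $\Gamma_v\cong\ZZ_p$, and $\theta_v=1$ otherwise.
\item[(d)] Let $v\mid p$ be unramified in $K$, with $I_v$ infinite and $\Gamma_v\neq1$. Then $\theta_v$ is defined if and only if $A$ is potentially ordinary at $v$, and then $\theta_v=\cE_v\,P_v(V_v/V_v^{\rm tor})$.
\item[(e)] Let $v\mid p$, with $I_v$ infinite and $\Gamma_v=1$. Then $\theta_v$ is the power of $p$ given by \eqref{split} below. It is defined exactly when the groups appearing there are finite.
\end{enumerate}
\end{thm}

\begin{thm}\label{tors}
Let $\dim\Sigma\ge2$.
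\begin{enumerate}
\item If $\cC(A/F_\infty)$ is a finitely generated torsion $\Lambda(\Sigma)$-module, then $\cU(F_\infty)=0$. The Akashi series of $\cC(A/F_\infty)$ is then defined if and only if $\cC(A/K)$ is torsion and $\Theta$ is defined, and in that case
\begin{equation}\label{clean}
f^\Sigma_{\cC(A/F_\infty)}=\ch_\Gamma\cC(A/K)\times\varrho^{-1}\times\prod_v\theta_v .
\end{equation}
\item If $\Sigma$ is pro-$p$ and torsion-free, then \eqref{clean} holds whenever its left-hand side is defined.
\end{enumerate}
\end{thm}

\begin{cor}\label{cyc}
Let $p$ be odd, $K=\Fc$ and $\dim\Sigma\ge2$, and suppose that finitely many primes ramify in $F_\infty$. If $\cC(A/F_\infty)$ and $\cC(A/\Fc)$ are torsion, then
\[f^\Sigma_{\cC(A/F_\infty)}=\ch_\Gamma\cC(A/\Fc)\times\prod_{v\nmid p,\ \#I_v=\infty}P_v(V)\times\prod_{v\mid p}\cE_v .\]
We have $\cE_v=1$ if $A$ has potentially good reduction at $v$. Suppose that $A$ is an elliptic curve, and that $\Sigma_v$ has a quotient $\ZZ_p^2$ or a non-solvable Lie algebra. Then $\cE_v=\gamma_v-1$ if the reduction is split multiplicative, where $\gamma_v$ generates $\Gamma_v$, and $\cE_v=1$ otherwise.
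\end{cor}

\begin{remark}
The $\MHS$-hypothesis implies both torsion hypotheses, and strong admissibility provides a quotient $\ZZ_p^2$. So Zerbes' theorem is a case of the corollary. Her factor $T$ is to be read as $\gamma_v-1$ when $v$ decomposes in $\Fc$.
\end{remark}

One might hope that \eqref{clean} holds for every $\Sigma$ as soon as both sides are defined. This is false.

\begin{thm}\label{example}
Let $p=5$ and $F=\QQ(\sqrt{13},\sqrt{-2})$. There are extensions $K\subset F_\infty$ with $\Gamma\cong\ZZ_5$ and $\Sigma\cong\ZZ_5^3\rtimes\ZZ/2$, and an abelian variety $A/F$ with good ordinary reduction above $5$, for which every term in Theorem \ref{main} is defined and $f^\Sigma_{\cU(F_\infty)}=5$.
\end{thm}

The field $K$ in this example is not cyclotomic. For $K=\Fc$ and ordinary $A$, the torsion hypotheses of Corollary \ref{cyc} are conjectured to hold always; we do not prove them.

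The descent argument follows \cite{CSS,Ze,Ta}, but uses complexes, in the spirit of \cite{FK,Ne}. Zerbes' vanishing result for modules of finite $\ZZ_p$-rank is replaced by an exact calculation with Lie algebra homology, a method applied to Euler characteristics by Totaro \cite{To}. Theorem \ref{example} is proved in Section \ref{sec:ex}.

\section{Akashi series}

Call a bounded below complex $C$ of discrete $p$-primary $\Gamma$-modules \emph{small} if
\[\chi(C)=\prod_i\ch_\Gamma\big(H^i(C)^\vee\big)^{(-1)^i}\]
is defined. Thus $f^\Sigma_X=\chi(\RG(H,X^\vee))$.

\begin{lem}\label{formal}
\begin{enumerate}
\item If two terms of an exact triangle $C'\to C\to C''$ are small, so is the third, and $\chi(C)=\chi(C')\chi(C'')$.
\item Let $\Gamma'\subseteq\Gamma$ be closed. A compact $\Lambda(\Gamma')$-module is finitely generated and torsion if and only if its induction to $\Gamma$ is. The two then have the same characteristic element.
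\end{enumerate}
\end{lem}

\begin{proof}
The long exact sequence gives (1). For (2), use Nakayama's lemma and the fact that $\Lambda(\Gamma')\to\Lambda(\Gamma)$ is a flat local homomorphism of regular local rings.
\end{proof}

In the next proposition, $\Sigma$ is any compact $p$-adic Lie group and $\Sigma/H=\Gamma\cong\ZZ_p$.

\begin{prop}\label{lie}
Let $B$ be a discrete $\Sigma$-module, cofinitely generated over $\ZZ_p$, such that $N=B^\vee\otimes\QQ_p$ is semisimple.
\begin{enumerate}
\item $\prod_{i\ge1}\ch_\Gamma(H^i(H,B)^\vee)^{(-1)^{i-1}}$ is defined and equals $\cE(N)$.
\item $\cE(N)=\cE(N^\fh)$.
\item If $\Sigma$ has a quotient $\ZZ_p^2$, or if $\fh$ is not solvable, then $\cE(N)=P(N)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Each $H^i(H,B)^\vee$ is finitely generated over $\ZZ_p$. By Lazard \cite[V.2.4.10]{La}, $H$ acts on $H_i(\fh,N)$ through a finite quotient, and there is a natural isomorphism $H^i(H,B)^\vee\otimes\QQ_p\cong H_i(\fh,N)^H$. The characteristic element is therefore $P(H_i(\fh,N))$. Now $P$ is multiplicative in exact sequences, and $H_*(\fh,N)$ is the homology of the $\Sigma$-equivariant complex $\bigwedge^*\fh\otimes N$. Hence
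\[\prod_{i\ge0}\ch_\Gamma(H^i(H,B)^\vee)^{(-1)^i}=\prod_{i\ge0}P\big({\textstyle\bigwedge^i}\fh\otimes N\big)^{(-1)^i}=P(N)/\cE(N).\]
As $N$ is semisimple, the factor with $i=0$ on the left is $P(N)$.

(3) The virtual representation $\sum_i(-1)^i\bigwedge^i\fh\otimes N$ has character
\begin{equation}\label{char}
g\longmapsto\det(1-\Ad g\mid\fh)\,\tr(g\mid N).
\end{equation}
If this vanishes identically, the virtual representation is zero and $\cE(N)=P(N)$. If $\Sigma$ has a quotient $\ZZ_p^2$, then $\fh$ has the trivial representation as a quotient, so the determinant vanishes. It also vanishes if $\fh$ is not solvable, since every automorphism of such an algebra has the eigenvalue $1$ \cite{BM}.

(2) The $\fh$-socle of an irreducible representation of $\Sigma$ is $\Sigma$-stable, so $N$ is semisimple over $\fh$. We may assume $N^\fh=0$. Then $P(N)=1$, and it suffices to show that \eqref{char} vanishes.

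Let $1-\Ad g$ be invertible on $\fh$. Put $\tau(u)=\tr(gu\mid N)$ for $u$ in the enveloping algebra of $\fh$. For $y\in\fh$ and $y'=\Ad(g)y$ we have $\tau(yu)=\tau(uy')$, so
\[\tau((y-y')u)=\tau([u,y']).\]
If $u$ is a product of $n$ elements of $\fh$, then $[u,y']$ is a sum of such products, and it is zero for $n=0$. Every element of $\fh$ has the form $y-y'$. By induction, $\tau$ kills the augmentation ideal. The image of this ideal in $\operatorname{End}N$ is an ideal of a semisimple algebra, so it is generated by a central idempotent $\epsilon$. Since $(1-\epsilon)N\subseteq N^\fh=0$, we have $\epsilon=1$. Thus $\tr(g\mid N)=0$.
\end{proof}

\section{The Selmer groups}

For $\cL/F$ algebraic put $J_v(\cL)=\varinjlim_{L\subseteq\cL}\bigoplus_{u\mid v}H^1(L_u,A)(p)$, and let $J(\cL)$ be the direct sum of these over all places $v$. The Cassels--Tate sequence of Gonz\'alez-Avil\'es and Tan \cite{GT} needs no finiteness assumption. In the limit it gives an exact sequence
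\begin{equation}\label{CT}
0\to\Sel(A/\cL)\to H^1(\cL,\Ap)\to J(\cL)\to\cU(\cL)^\vee\to0 .
\end{equation}
Let $C(\cL)$ be the complex formed by the two middle terms, in degrees $0$ and $1$. The following lemma is a variant of \cite[Theorem 7.2]{HV}.

\begin{lem}\label{norms}
Let $G=\Gal(\cL/F)$ be a $p$-adic Lie group of dimension $d$, and let $\cC(A/\cL)$ be finitely generated and torsion. If $d\ge2$ then $\cU(\cL)=0$. If $G\cong\ZZ_p$ then $\cU(\cL)\cong(T_pA^t)^{G_\cL}$.
\end{lem}

\begin{proof}
Let $U=\Gal(\cL/L)$ run over the open normal subgroups of $G$. We have
\begin{equation}\label{hom}
\varprojlim_UT_p\big(\Sel(A/\cL)^U\big)=\varprojlim_U\Hom(\cC(A/\cL)_U,\ZZ_p)=\Hom_{\Lambda(G)}(\cC(A/\cL),\Lambda(G)),
\end{equation}
and the last group is zero. The same limit for $A^t$ is torsion-free, so it vanishes too, by isogeny.

Put $T=T_pA^t$, $T'=T^{G_\cL}$ and $B'=A^t(\cL)(p)$, and let $(s_L)\in\cU(\cL)$. By the above, the restriction of $s_L$ to $\cL$ lies in the kernel of $H^1(\cL,T)\to T_pH^1(\cL,A^t_{p^\infty})$. This kernel is the finite group $B'/B'_{\rm div}$. A norm-compatible system in a finite $p$-group vanishes, as $p^\infty$ divides $\#G$. Hence $s_L\in H^1(U,T')$.

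By Poincar\'e duality, $\varprojlim_UH^1(U,T'/p^n)$ is dual to a direct limit of groups $H^{d-1}(U,-)$ under restriction. So it vanishes if $d\ge2$. If $G\cong\ZZ_p$, then $H^1(U,T')=T'_U$ is finite, because $T^{G_L}=0$. It therefore lies in $\fS(A^t/L)$, and $\cU(\cL)=\varprojlim T'_U=T'$.
\end{proof}

\section{Local results}

\subsection{Local cohomology}

\begin{lem}\label{shapiro}
The cone of $J_v(K)\to\RG(H,J_v(F_\infty))$ has cohomology only in degrees $i\ge-1$. In degree $i$ it is the coinduction of $W_v^{i+2}$ from $\Gamma_v$ to $\Gamma$.
\end{lem}

\begin{proof}
For archimedean $v$ everything vanishes by (T). For finite $v$ we have $H^j(k',A)=0$ for all $j\ge2$ and all algebraic $k'/F_v$ \cite[I.3.4]{Mi}. By the Hochschild--Serre spectral sequence, the map
\[r_v\colon H^1(K_x,A)(p)\to H^1(\Fiw,A)(p)^{H_v}\]
has kernel $W^1_v$ and cokernel $W_v^2$, and $H^i(H_v,H^1(\Fiw,A)(p))\cong W_v^{i+2}$ for $i\ge1$. Now apply Shapiro's lemma.
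\end{proof}

Let $v$ be finite. Write $k=F_v$, let $q$ be the order of its residue field, and let $k_\infty=\bigcup k_n$ be its unramified $\ZZ_p$-extension. If $K_x=k_\infty$, then a lattice in $Y^{G_{k_\infty}}$ has characteristic element $P_v(Y)$. Indeed, the remaining Frobenius eigenvalues on the inertia invariants are not principal units, so they contribute units.

Now let $v\mid p$, and drop $v$ from $C_v$ and $D_v$. Over a field of split semistable reduction, $V_v$ is an unramified extension of a trivial representation by the Tate module of the abelian part of the special fibre. Frobenius is semisimple on the latter, and no eigenvalue there is a root of unity. Hence $V_v$ is semisimple, and the Frobenius eigenvalues on $V_v/V_v^{\rm tor}$ have complex absolute value $q^{1/2}$. For potentially good reduction, $V_v^{\rm tor}=0$.

For $k'/k$ algebraic, let $\kappa$ be the Kummer map and $\lambda\colon H^1(k',C)\to H^1(k',\Ap)$ the natural map. Coates and Greenberg \cite[Theorem 2.13 and \S4]{CG} show that $\image\kappa\subseteq\image\lambda$, with equality if $k'/k$ is a $p$-adic Lie extension with infinite inertia. Local duality gives $H^2(k',\Ap)=0$, and hence $H^2(k',D)=0$. We obtain a map
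\[\alpha_{k'}\colon H^1(k',A)(p)\to H^1(k',D)\]
with kernel $\image\lambda/\image\kappa$ and cokernel $H^2(k',C)$. The cokernel vanishes if $p^\infty$ divides $[k':k]$.

\begin{lem}\label{unram}
If $A$ is potentially ordinary at $v$, then $(\ker\alpha_{k_\infty})^\vee$ is finitely generated over $\ZZ_p$, and its tensor product with $\QQ_p$ is $(V_v/V_v^{\rm tor})^{G_{k_\infty}}$. Otherwise $\ker\alpha_{k_\infty}$ is not cotorsion.
\end{lem}

\begin{proof}
Put $g=\dim A$, $h=\dim V_v$ and $d_n=[k_n:\QQ_p]$. The source of $\alpha_{k_n}$ has corank $gd_n$, and its target has corank at most $hd_n+h$. So if $h<g$, the corank of $\ker\alpha_{k_n}$ is unbounded. This group maps to $\ker\alpha_{k_\infty}$ with finite kernel \cite[Proposition 4.3]{Ma}, which proves the last assertion.

Let $h=g$. The Weil pairing gives $V_pC\cong V_v^*(1)$. By local duality, $H^1(k_n,C)$ has corank $gd_n+\operatorname{corank}D(k_n)$. Hence $\image\lambda$ has corank $gd_n$, and $\image\kappa$ is its divisible part. Therefore
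\begin{equation}\label{ker}
\ker\alpha_{k_n}=\coker\big(D(k_n)\to H^2(k_n,T_pC)_{\rm tors}\big).
\end{equation}
Put $Z=T_pC(-1)_{G_{k_\infty}}$ and $\omega_n=\varphi_v^{p^n}-1$. Then $H^2(k_n,T_pC)=Z/\omega_n$, and restriction is multiplication by $\omega_{n+1}/\omega_n$.

Up to finite groups, $Z=Z_1\oplus Z_2$, where $Z_1$ and $Z_2$ are lattices in the duals of $(V_v^{\rm tor})^{G_{k_\infty}}$ and $(V_v/V_v^{\rm tor})^{G_{k_\infty}}$. For large $n$ the group $Z_1/\omega_n=Z_1$ is torsion-free. The groups $Z_2/\omega_n$ are finite, with direct limit $Z_2\otimes\QQ_p/\ZZ_p$. So $\varinjlim(Z/\omega_n)_{\rm tors}$ is isogenous to $Z_2\otimes\QQ_p/\ZZ_p$. Its Frobenius eigenvalues have absolute value $q^{-1/2}$, whereas those of $D(k_\infty)$ have absolute value $1$ or $q^{1/2}$. The image of $D(k_\infty)$ is therefore finite, and we conclude by passing to the limit in \eqref{ker}.
\end{proof}

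\subsection{Evaluation of the local factors}

\begin{proof}[Proof of Theorem \ref{local}]
(a) Here $\dim\Sigma_v\le1$. Suppose first that $H_v$ is finite. By (T), its order is prime to $p$ unless $v\nmid p$ and $\Gamma_v\neq1$. In that case $W^i_v=H^i(H_v,\Ap(\Fiw))$ is finite, hence pseudo-null. Either way $\theta_v=1$.

If $H_v$ is infinite, then $\Gamma_v=1$, and $\Fiw$ is a finite extension of $k_\infty$ of degree prime to $p$. The points of the identity component of the N\'eron model are cohomologically trivial in unramified extensions, by Lang's theorem (see \cite[Proposition 4.3]{Ma}). So $W_v^i=H^i(\FF_q,\Phi)(p)$, where $\Phi$ is the component group. This vanishes for $i\ge2$ and has order $\#\Phi(\FF_q)(p)$ for $i=1$.

(b) The pro-$p$ part $\ZZ_p(1)$ of inertia injects into $\Sigma_v$, and Frobenius acts on it with infinite order. So the residue degree of $\Fiw$ is also divisible by $p^\infty$, and $G_{\Fiw}$ has order prime to $p$. Hence $W_v^1=H^1(K_x,A)(p)$ and $W_v^i=0$ for $i\ge2$. If $K_x=k$, the dual of $W_v^1$ is $A^t(k)(p)$ by Tate duality. If $K_x=k_\infty$, then $W^1_v=H^1(k_\infty,\Ap)=\Ap(-1)_{G_{k_\infty}}$, whose dual is $(T_pA^t)^{G_{k_\infty}}$.

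(c)--(e) Now $\alpha_{\Fiw}$ is an isomorphism. So $r_v$ is the composite of $\alpha=\alpha_{K_x}$ with the restriction map on $H^1(-,D)$. Put $B_v=D(\Fiw)$. The Hochschild--Serre spectral sequence for $D$ gives $W_v^i=H^i(H_v,B_v)$ for $i\ge3$, and an exact sequence
\begin{multline}\label{six}
0\to\ker\alpha\to W_v^1\to H^1(H_v,B_v)\xrightarrow{\ \partial\ }H^2(K_x,C)\\
\to W_v^2\to H^2(H_v,B_v)\to0 .
\end{multline}
In case (c), $\alpha$ is an isomorphism. We conclude by Proposition \ref{lie}(1) if $\Gamma_v\cong\ZZ_p$. If $\Gamma_v$ has larger rank, modules finitely generated over $\ZZ_p$ are pseudo-null. In case (d) we have $H^2(K_x,C)=0$, and we use Lemma \ref{unram} as well. In case (e), $H_v$ has finite $p$-cohomological dimension by (T), and \eqref{six} gives
\begin{equation}\label{split}
\theta_v=\frac{\#\ker\alpha_k\cdot\#\ker\partial}{\#\coker\partial}\prod_{i\ge2}\#H^i(\Sigma_v,B_v)^{(-1)^{i-1}}.
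\end{equation}
The $W^i_v$ are all finite exactly when the groups on the right are.
\end{proof}

\begin{cor}\label{loccone}
The cone $Q_{\rm loc}$ of $J(K)\to\RG(H,J(F_\infty))$ is small if and only if $\Theta$ is defined, and then $\chi(Q_{\rm loc})=\Theta^{-1}$.
\end{cor}

\begin{proof}
As $\Sigma$ has a torsion-free open normal subgroup, $I_v$ is trivial or infinite for almost all $v$. If it is trivial and $A$ has good reduction, all $W_v^i$ vanish. If it is infinite and $v\nmid p$, the proof of (b) shows that they all vanish exactly when $\theta_v=1$. A cofinitely generated module is not an infinite direct sum of nonzero submodules. Now apply Lemmas \ref{shapiro} and \ref{formal}(2).
\end{proof}

\section{Global results}

\subsection{Global cohomology}

Put $B=\Ap(F_\infty)$. Let $Q_{\rm glob}$ be the cone of $H^1(K,\Ap)\to\RG(H,H^1(F_\infty,\Ap))$.

\begin{lem}\label{globcone}
$Q_{\rm glob}$ is small. We have $\chi(Q_{\rm glob})=\cE(V_\infty^*)^{-1}$ if $e=1$, and $\chi(Q_{\rm glob})=1$ if $e\ge2$.
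\end{lem}

\begin{proof}
For a number field $L$ and $j\ge2$, \cite[I.6.26]{Mi} gives
\[H^j(L,\Ap)=H^j(L,A)(p)\cong\bigoplus_{u\ \rm real}H^j(L_u,A)(p).\]
Consider the Hochschild--Serre spectral sequence of $F_\infty/K$. For odd $p$, its rows $j\ge2$ vanish. For $p=2$, the real places split completely in $F_\infty$ by (T). So these rows are concentrated in the column $i=0$, and the edge maps onto them are isomorphisms.

In both cases $d_2\colon E_2^{i,1}\to E_2^{i+2,0}$ is surjective for $i=0$ and bijective for $i\geq1$. Hence $H^i(Q_{\rm glob})=H^{i+2}(H,B)$ for $i\ge-1$. These groups are cofinitely generated over $\ZZ_p$, which settles $e\ge2$. For $e=1$ apply Proposition \ref{lie}(1), noting that $V$ is semisimple by Faltings' theorem.
\end{proof}

\subsection{Proof of the main theorem}

Restriction gives a map $C(K)\to\RG(H,C(F_\infty))$. Call its cone $Q$. We have exact triangles
\begin{gather}
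Q\to Q_{\rm glob}\to Q_{\rm loc},\label{t1}\\
\RG(H,\Sel(A/F_\infty))\to\RG(H,C(F_\infty))\to\RG(H,\cU(F_\infty)^\vee)[-1],\label{t2}
\end{gather}
the second by \eqref{CT}.

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{CT} and Lemma \ref{norms}, $C(K)$ is small. Moreover $\chi(C(K))$ is $\ch_\Gamma\cC(A/K)$, divided by $P(V_\infty)$ if $e=1$. By \eqref{t1}, Corollary \ref{loccone} and Lemma \ref{globcone}, $Q$ is small with $\chi(Q)=\chi(Q_{\rm glob})\,\Theta$. Hence $\RG(H,C(F_\infty))$ is small, and
\[\chi\big(\RG(H,C(F_\infty))\big)=\ch_\Gamma\cC(A/K)\,\varrho^{-1}\,\Theta.\]
Now apply Lemma \ref{formal}(1) to \eqref{t2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tors}]
(1) Lemma \ref{norms} gives $\cU(F_\infty)=0$. Theorem \ref{main} then gives one implication and the formula. Conversely, let the Akashi series be defined. The kernel of $\Sel(A/K)\to\Sel(A/F_\infty)^H$ lies in $H^1(H,B)$, so $\cC(A/K)$ is torsion and $C(K)$ is small. By \eqref{t2}, $Q$ is small. By \eqref{t1}, so is $Q_{\rm loc}$.

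(2) Put $X=\cC(A/F_\infty)$. As $X_H$ is finitely generated, so is $X$, by Nakayama's lemma. It has a finite free resolution, which gives Howson's formula \cite{Ho}
\[\operatorname{rank}_{\Lambda(\Sigma)}X=\sum_i(-1)^i\operatorname{rank}_{\Lambda(\Gamma)}H_i(H,X).\]
The right-hand side is zero, so (1) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cyc}]
The module $\cC(A/F_\infty)$ is finitely generated, since finitely many primes ramify. No finite prime splits completely in $\Fc$, and all $v\mid p$ ramify. So $\Theta$ is defined and has the stated form. The group $A(L^{\rm cyc})(p)$ is finite for every number field $L$ \cite{Ri}. Hence $V_\infty^\fh=0$, and $\varrho=1$ by Proposition \ref{lie}(2).

A vector of $V_v$ fixed by an open subgroup of $G_{\Fc_x}$ lies in $V_v^{\rm tor}$, because inertia has open image in $\Gamma_v$. So Proposition \ref{lie}(2) also gives $\cE_v=1$ for potentially good reduction. Under the last hypothesis, Proposition \ref{lie}(3) gives $\cE_v=\ch_{\Gamma_v}D_v(\Fc_x)^\vee$. For a potentially multiplicative curve, $V_v$ is a character of order at most $2$, and it is trivial exactly in the split case.
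\end{proof}

\section{An example with a nontrivial universal norm term}\label{sec:ex}

We prove Theorem \ref{example} by gluing two twists of an elliptic curve along their common $5$-torsion. The twists and their parity theory are due to Mazur and Rubin \cite{MR}. The auxiliary primes are chosen by Kolyvagin's method, and residual Selmer groups are compared as in \cite{GV}.

\subsection{The fields and the curve}

Let $p=5$ and
\[M=\QQ(\sqrt{13}),\qquad F=M(\sqrt{-2}),\qquad L=M(\mu_8),\qquad L^+=M(\sqrt2).\]
Let $F_\infty$ be the compositum of $L$ with the anticyclotomic $\ZZ_5$-extensions of $\QQ(\sqrt{-2})$, $\QQ(i)$ and $\QQ(\sqrt{-13})$. Let $K$ be the compositum of $F$ with the first of these; all primes above $5$ ramify in it. Then $\Pi=\Gal(F_\infty/L)\cong\ZZ_5^3$ and $\Sigma=\Pi\rtimes\langle\delta\rangle$, where $\delta$ lifts the generator of $\Gal(L/F)$ and acts by $(1,-1,-1)$. Thus $H=\ZZ_5^2\rtimes\langle\delta\rangle$.

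Complex conjugation $c$ acts on $\Pi$ by $-1$. Since $5$ is inert in $M$, the primes above $5$ split in $L/L^+$ and have residue field $\FF_{25}$. A prime of $L$ fixed by $c$ is therefore unramified in $F_\infty$, and so splits completely there.

The prime $29$ splits in $M$ as $\fl_1\fl_2$, and each $\fl_j$ is inert in $F$. The two primes of $L$ above $\fl_j$ have Frobenius elements $\sigma_j^{\pm1}\in\Pi$. As $29$ splits in $\QQ(i)$ and $\QQ(\sqrt{-13})$, it is finitely decomposed in their anticyclotomic extensions. So we may write $\sigma_1=(0,y,y')$ and $\sigma_2=(0,y,-y')$ with $yy'\neq0$. In particular $\sigma_1$ and $\sigma_2$ are $\ZZ_5$-independent.

Let $E$ be the curve $y^2+xy=x^3-x^2-x+1$, of discriminant $-2^2\cdot29$. It has multiplicative reduction at $2$ and nonsplit multiplicative reduction at $29$. Counting points gives $a_3=a_5=-3$. So $E$ is ordinary at $5$, with $\#\tilde E(\FF_{25})=27$. The polynomial $t^2+3t+3$ is irreducible modulo $5$, and inertia at $29$ acts on $E[5]$ by a nontrivial transvection. Hence the Galois image is $\operatorname{GL}_2(\FF_5)$. This remains true over $L$, which is abelian and unramified at $5$.

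\subsection{Choice of the twists}

Call a prime $\fr\nmid290$ of $M$ \emph{auxiliary} if its Frobenius in $L(E[5])/M$ is a complex conjugation. If $\fr$ is auxiliary or is one of the $\fl_j$, it is inert in $F$ and has norm $\equiv-1\pmod5$. The fields $\QQ(\sqrt{-2})$ and $\QQ(\sqrt{-26})$ have class numbers $1$ and $6$. So class field theory gives a character $\psi_\fr\colon G_F\to\mu_5$, ramified exactly at $\fr$, with $\psi_\fr^c=\psi_\fr^{-1}$.

For a squarefree product $\fn$ of such primes put $\psi_\fn=\prod_{\fr\mid\fn}\psi_\fr$, and let $A_\fn/F$ be the twist of $E\otimes\ZZ[\mu_5]$ by $\psi_\fn$. With $\pi=1-\zeta_5$ we have $A_\fn[\pi]=E[5]$. Let $S(\fn)\subseteq H^1(L,E[5])$ be the $\pi$-Selmer group of $A_\fn$ over $L$. Its local conditions are self-dual \cite[Proposition 4.4]{MR}. They depend only on $\ker\psi_\fn$, so they are stable under $\Gal(L/M)$. We need two further facts about the condition at a prime $u$.

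(i) \emph{If $u\nmid\fn$, it is the condition for $E$. If $u\mid\fr\mid\fn$, it depends only on $\psi_\fr$.} For $u\nmid5\fn$ it is the unramified subgroup, because the component groups have order prime to $5$. For $u\mid5$ it is the flat cohomology of $E[5]$. For $u\mid\fr$, the other factors of $\psi_\fn$ are trivial on the decomposition group, being unramified there and inverted by $c$. All this holds equally over each layer of $F_\infty/L$.

(ii) \emph{If $u\mid\fn$, it meets the condition for $E$ trivially.} By \cite[Proposition 5.2]{MR}, this means that the norms from the local extension cut out by $\psi_\fn$ form the subgroup $5E(L_u)$. For auxiliary primes this is \cite[Lemma 5.5]{MR}. For $u\mid29$, the group $E(L_u)=L_u^\times/q_E^\ZZ$ has order $5$ modulo fifth powers. The Tate period $q_E\in\QQ_{29}^\times$ is a norm, as $\psi_\fn^c=\psi_\fn^{-1}$. So the norms have index $5$, as required.

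\begin{lem}\label{choice}
There is a product $\fn\neq1$ of auxiliary primes such that $S(\fn)$, $S(\fn\fl_1)$ and $S(\fn\fl_2)$ are one-dimensional, with $\delta$ acting by $1$, $-1$ and $-1$ respectively.
\end{lem}

\begin{proof}
For a character $\eta$ of $\Gal(L/M)$, the eigenspace $S(\fn)^\eta$ is the Selmer group of a self-dual structure on $E[5]\otimes\eta$ over $M$. Let $\fr\nmid\fn$, and suppose that $H^1(M_\fr,E[5]\otimes\eta)$ is a plane. By (i) and (ii), passing from $\fn$ to $\fn\fr$ replaces one line in this plane by another. By \cite[Theorem 1.4]{MR} the parity of the dimension changes. Both Selmer groups contain the subgroup of classes trivial at $\fr$ with codimension at most $1$. So the dimension drops by $1$ if $S(\fn)^\eta$ has nonzero localisation at $\fr$, and rises by $1$ otherwise.

For auxiliary $\fr$ the local group is a plane for every $\eta$. At $\fl_j$, Frobenius acts on the inertia invariants of $E[5]$ by $-29\equiv1$. So the local group is a plane for $\eta=1$ and for the character $\eta_0$ of $M(i)$, and it is zero for the other two characters.

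The fields $M$, $F$, $L^+$ and $M(i)$ each have an even number of infinite places and of primes above $29$. Each has one prime above $2$, where $E$ is split multiplicative. So $E$ has root number $-1$ over all four. By the $5$-parity theorem for the quadratic twists of $E/\QQ$ \cite{DD} and the Cassels pairing, $\dim S(1)^\eta$ is odd exactly for $\eta=1$. Hence $\dim S(\fl_j)^\eta$ is odd exactly for $\eta=\eta_0$. Note that $\eta_0(\delta)=-1$.

Given $\fn$, pick a nonzero class $\xi$ in each nonzero eigenspace of $S(\fn)$, $S(\fn\fl_1)$ and $S(\fn\fl_2)$, represented by a cocycle with $\xi(c)=0$. Let $G'=G_{L(E[5])}$. Each $\xi$ is nonzero on $G'$, because the image of $G_L$ contains the scalar $-1$. By irreducibility it maps $G'$ onto $E[5]\otimes\eta$. The four modules $E[5]\otimes\eta$ are pairwise non-isomorphic, so the joint image of $G'$ is a direct sum over $\eta$. No $\FF_5$-vector space is a union of three proper subspaces. Hence some $g\in G'$ has $\xi(g)\notin(c-1)(E[5]\otimes\eta)$ for all the chosen $\xi$.

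By Chebotarev there is a new auxiliary prime $\fr$ with Frobenius $gc$ in the field cut out by these classes. No $\xi$ vanishes at $\fr$. Replacing $\fn$ by $\fn\fr$ therefore changes each of the twelve dimensions $m$ into $|m-1|$. Start from $\fn=1$ and repeat a large even number of times.
\end{proof}

\subsection{The universal norms}

Put $A_0=A_\fn$ and $A_j=A_{\fn\fl_j}$ for $j=1,2$. Let $\cO=\ZZ_5[\mu_5]$, $R=\cO[[\Pi]]$, $\Omega=R/\pi$ and $X_j=\cC(A_j/F_\infty)$. Let $U_j=\varprojlim\fS(A_j/L')$, where $L'$ runs over the layers of $F_\infty/L$.

We have $E[5](F_\infty)=0$. As $A_j$ is good ordinary above $5$, the control theorem \cite{Gr} shows that $\Sel(A_j/L')$ has finite index in the invariants of $\Sel(A_j/F_\infty)$. As in \eqref{hom}, we get
\[U_j=\Hom_R(X_j,R),\qquad\varprojlim H^1(L',E[5])=\Hom_\Omega(Y,\Omega),\]
where $Y=H^1(F_\infty,E[5])^\vee$ and homomorphisms are continuous. These identifications invert the action of $\Pi$, which is immaterial below. The surjection $T_5A_j\to E[5]$ sends $s\in U_j$ to the composite $\bar s\colon Y\twoheadrightarrow X_j/\pi\xrightarrow{s}\Omega$.

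\begin{lem}\label{rankone}
Each $X_j$ has $R$-rank $1$. The module $U_j$ is free on an element $s_j$, with $\delta s_0=s_0$ and $\delta s_j=-s_j$ for $j=1,2$. The map $s_0\colon X_0\to R$ is an isomorphism.
\end{lem}

\begin{proof}
Let $\psi$ be the character defining $A_j$, and let $\phi$ be a character of $\Pi$ of finite order. By control, the dimension of the fibre of $X_j$ at $\phi$ is the multiplicity of $\phi\psi^{\pm1}$ in the dual Selmer group of $E$ over a $5$-extension of $L$ which is dihedral over $L^+$.

By \cite[Theorem A and Lemma 5.1]{MR}, this multiplicity is congruent modulo $2$ to $\operatorname{corank}\Sel(E/L)+\sum_u\epsilon_u$. Here $\epsilon_u=\epsilon_{cu}$, and $\epsilon_u$ depends only on $E/L_u$ and the local character. If $u=cu$, then $\phi$ is trivial at $u$. So the parity does not depend on $\phi$. For $\phi=1$ it is the parity of the dimension of the $\pi$-Selmer group \cite[Proposition 2.1 and Corollary 4.6]{MR}, and that dimension is $1$.

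Thus all these fibres are nonzero, and the fibre at $\phi=1$ is a line. It follows that $X_j$ has rank $1$ and is free at the augmentation ideal. The module $U_j$ is reflexive of rank $1$, hence free, and we can choose a generator $s_j$ that is an eigenvector for $\delta$. Since $s_j$ is an isomorphism on the fibre at $\phi=1$, its eigenvalue is the one in Lemma \ref{choice}.

Finally, the kernels $H^1(\Pi_u,A_0(\Fiw))(5)$ of the local restriction maps all vanish. For $u\mid\fn$ we have $\Pi_u=1$. For the other $u\nmid5$, the component groups have order prime to $5$. For $u\mid5$ use \eqref{ker} and \eqref{six}: both $D(\Fiw)$ and $H^2(L_u,T_5C)$ vanish, since $5\nmid\#\tilde E(\FF_{25})$. So $\Sel(A_0/F_\infty)^\Pi[\pi]=S(\fn)$. Thus $X_0$ is cyclic of rank $1$, hence free.
\end{proof}

\begin{lem}\label{coprime}
For $j=1,2$ we have $\bar s_j=a_j\bar s_0$, where $a_1,a_2\in\Omega$ are nonzero and coprime, and $\delta a_j=-a_j$.
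\end{lem}

\begin{proof}
By (i), the $\pi$-Selmer groups of $A_0$ and $A_j$ over $F_\infty$ have the same local conditions away from $\fl_j$. Let $Y_j$ be the dual of the group obtained by dropping the condition at $\fl_j$. For $w\mid\fl_j$ the group $H^1(\Fiw,E[5])$ is finite. So the surjections from $Y_j$ to $X_0/\pi\cong\Omega$ and to $X_j/\pi$ have kernels killed by a power of $\sigma_j-1$. As $\Omega$ is a domain, $\bar s_j$ factors through $X_0/\pi$. This gives $a_j$, and $\delta a_j=-a_j$ by Lemma \ref{rankone}.

Let $\mathfrak p$ be a prime of $R$ containing $\pi$ but not $\sigma_j-1$. Then $(X_j/\pi)_{\mathfrak p}\cong\Omega_{\mathfrak p}$. So $(X_j)_{\mathfrak p}$ is cyclic of rank $1$, and $s_j$ is an isomorphism at $\mathfrak p$. Hence $a_j$ is a unit at $\mathfrak p$. It follows that $a_j\neq0$ and that every prime factor of $a_j$ divides $\sigma_j-1$. Since $\sigma_1,\sigma_2$ are independent, $\sigma_1-1$ and $\sigma_2-1$ are coprime in $\Omega$.
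\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Define $A$ by taking for $A^t$ the abelian variety $5$-isogenous to $A_1\times A_2$ with
\[T_5A^t=\ker\big(T_5A_1\oplus T_5A_2\to E[5]\big).\]
By Lemma \ref{choice}, $\Sel(A_j/F)=0$ for $j=1,2$. So $\Sel(A/F)$ is finite, and $\cC(A/K)$ is torsion by control. By Theorem \ref{local}, $\Theta$ is defined.

Compact Selmer groups are saturated in $H^1$, and $E[5](F_\infty)=0$. So we have an exact sequence
\[0\to\cU(F_\infty)\to U_1\oplus U_2\to Z\to0,\qquad Z=\Omega\bar s_1+\Omega\bar s_2.\]
By Lemma \ref{coprime}, $Z$ has the resolution
\[0\to\Omega\,(a_2z_1-a_1z_2)\to\Omega z_1\oplus\Omega z_2\to Z\to0,\qquad z_j\mapsto\bar s_j .\]
Here $\delta z_j=-z_j$, while $a_2z_1-a_1z_2$ is fixed by $\delta$.

A free $R$- or $\Omega$-module on a generator negated by $\delta$ has no $H$-homology. The free $\Omega$-module on a generator fixed by $\delta$ has $H_0=\FF_5[[\Gamma]]$ and no higher homology. Therefore $f^\Sigma_Z=5^{-1}$ and $f^\Sigma_{\cU(F_\infty)}=5$. By Theorem \ref{main}, the Akashi series of $\cC(A/F_\infty)$ is defined, and it is $5$ times the right-hand side of \eqref{clean}.
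\end{proof}

\end{document}
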